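\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defprop}[theorem]{Definition-Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hol}{\mathrm{hol}}
\renewcommand{\div}{\mathrm{div}}

\title[A short proof of inconsistent wall-crossing]
{A short proof of inconsistent wall-crossing for a log Calabi-Yau 4-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
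Auroux showed that the wall-crossing transformations of SYZ mirror symmetry
can violate the cocycle condition when the anticanonical divisor is not nef.
His example is a blowup of $\C^2\times K_{\CP^1}$, and his computation of its
mirror rests on the deformation theory and enumeration of nodal discs.

We give a shorter proof, in which no nodal disc is counted. After an explicit
deformation of the complex structure, the anticanonical divisor splits into
four pieces, each of which meets holomorphic discs non-negatively. This fact
locates the walls, reduces the superpotential to an interpolation problem for
M\"obius transformations, and determines the wall-crossing transformations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wall-crossing relative to a divisor which is not nef}
In the Strominger-Yau-Zaslow picture \cite{SYZ}, the mirror of a K\"ahler
manifold $X$ relative to an anticanonical divisor $D$ is built from a
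Lagrangian torus fibration on $X\setminus D$. The fibers which bound
holomorphic discs of Maslov index $0$ lie over walls, and these cut the base
into chambers. Each chamber gives a chart of the mirror. Discs of Maslov index
$2$ define a function on each chart, the {\em superpotential}, and discs of
Maslov index $0$ prescribe how adjacent charts are glued. See \cite{Au07,AAK}
for this construction and \cite{FO3book,Fukaya,Tu,Yuan} for its foundations.

For toric Fano manifolds there are no walls, and the superpotential was found
by Cho and Oh \cite{ChoOh}. On the second Hirzebruch surface a sphere of Chern
number zero contributes as well; its contribution was computed in
\cite{Au09,FO3F2} by deforming the surface to $\CP^1\times\CP^1$. Blowups of
toric varieties were treated in \cite{AAK}, under a positivity assumption on
rational curves. None of these settings has discs of negative Maslov index.
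Auroux \cite{Au23} discovered that such discs can make the gluing maps
inconsistent. The purpose of this note is to simplify the proof of his theorem.

\subsection{Auroux's example}
Let $K_{\CP^1}$ be the total space of $\mathcal{O}(-2)$ over
$\CP^1=\C\cup\{\infty\}$, with fibers $L_0$ and $L_\infty$ over $0$ and
$\infty$. Let $\K$ be the Novikov field over $\C$, with parameter $T$.

\begin{theorem}[{Auroux \cite[Theorem 1.1]{Au23}}]\label{thm:main}
Blow up $\C^2\times K_{\CP^1}$ along $H_0=\C\times\{1\}\times L_0$ and
$H_\infty=\{1\}\times\C\times L_\infty$ to obtain $X$, and write $D\subset X$
for the proper transform of the toric boundary. For a suitable K\"ahler form on
$X$, there is a Lagrangian torus fibration on $X\setminus D$, with vanishing
Maslov class, whose SYZ mirror is made of four domains in $(\K^*)^4$. For
certain constants $q,q',q''\in\K^*$, the four superpotentials are
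\begin{equation}\label{eq:W}
\begin{aligned}
W_{--}&=z_1+z_2+(1+q^2+qz_3+qz_3^{-1})z_4,\\
W_{-+}&=z_1+z_2(1+qq'z_4+q'z_3z_4)+(1+q^2+qz_3+qz_3^{-1})z_4,\\
W_{+-}&=z_1(1+qq''z_4+q''z_3^{-1}z_4)+z_2+(1+q^2+qz_3+qz_3^{-1})z_4,\\
W_{++}&=z_1(1+qq''z_4+q''z_3^{-1}z_4)+z_2(1+qq'z_4+q'z_3z_4)\\
&\qquad+q'q''z_1z_2z_4+(1+q^2+qz_3+qz_3^{-1})z_4.
\end{aligned}
\end{equation}
The gluing maps between adjacent charts fix $z_3$ and $z_4$, and satisfy
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi_{-0}(z_1,z_2)&=(z_1,z_2(1+qq'z_4+q'z_3z_4)),&
\varphi_{-0}^*W_{--}&=W_{-+},\\
\varphi_{+0}(z_1,z_2)&=(z_1,z_2(1+qq'z_4+q'z_3z_4+q'q''z_1z_4)),&
\varphi_{+0}^*W_{+-}&=W_{++},\\
\varphi_{0-}(z_1,z_2)&=(z_1(1+qq''z_4+q''z_3^{-1}z_4),z_2),&
\varphi_{0-}^*W_{--}&=W_{+-},\\
\varphi_{0+}(z_1,z_2)&=(z_1(1+qq''z_4+q''z_3^{-1}z_4+q'q''z_2z_4),z_2),&
\varphi_{0+}^*W_{-+}&=W_{++}.
\end{aligned}
\end{equation}
\end{theorem}

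The cocycle condition fails, since the $(z_1,z_2)$-components of
$\varphi_{-0}\circ\varphi_{0+}$ and $\varphi_{0-}\circ\varphi_{+0}$ differ by
$q'q''z_1z_2z_4\,(1,-1)$.

\subsection{A product formula}
Our proof gives these expressions in factored form. Let
$\delta_1,\delta_2\in\{0,1\}$ record the two signs which label a chart, with
$1$ standing for $+$, and set
\[
Q_1=1+qz_3^{-1}+\delta_1q''z_1z_3^{-1},\qquad
Q_2=1+qz_3+\delta_2q'z_2z_3.
\]
Expanding shows that \eqref{eq:W} is the single formula
\begin{equation}\label{eq:product}
W=z_1+z_2+z_4Q_1Q_2,
\end{equation}
and that the maps in \eqref{eq:phi} are
\begin{equation}\label{eq:gluing}
\varphi_{\pm0}:z_2\mapsto z_2(1+q'z_3z_4Q_1),\qquad
\varphi_{0\pm}:z_1\mapsto z_1(1+q''z_3^{-1}z_4Q_2).
\end{equation}
The reason for the product is that $K_{\CP^1}$ deforms to a conic bundle with
two singular fibers. The discs counted by $z_4Q_1Q_2$ are sections of this
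bundle, and they make independent choices at the two singular fibers.

The proof in \cite{Au23} counts discs in the original complex structure. It
proves the regularity of several nodal configurations using their normal
sheaves, uses a deformation to rule out the others, and enumerates the rest
case by case. A separate argument locates the discs of Maslov index $0$ and
excludes certain bubbling. We work in the deformed complex structure from the
start, choosing it so that one torus in each chamber remains a product of
circles in holomorphic coordinates. One positivity statement
(Proposition~\ref{prop:positive}) and one family of M\"obius transformations
then replace all of these steps.

Several ingredients come from earlier work. The fibration is that of
\cite{Au23}, with a K\"ahler form of the type introduced in \cite{AAK}. Our
deformation is an explicit instance of the one in
\cite[Proposition 2.8]{Au23}, which goes back to \cite{Au09}. The possibility
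of finding the superpotential from the deformed discs, by the conic bundle
methods of \cite{Au07,Au15,AAK}, is mentioned without details in
\cite[Remark 2.9]{Au23}. Our splitting of $D$ refines a divisor used in the
proof of \cite[Proposition 2.12]{Au23}. Recovering gluing maps from
superpotentials is a known device \cite{AAK,Yuan2}, and its version with
prescribed intersection numbers is noted in \cite[\S 2.4]{Au23}. What we add
is the explicit calculation, the factorization \eqref{eq:product}, and the
observation that the four pieces of $D$ determine the gluing maps completely.

\begin{remark*}
We understand the SYZ mirror as in \cite{Au23}. Discs bounded by a given
compact family of fibers are counted after a sufficiently small deformation of
the complex structure, of the kind just mentioned, and the gluing maps are those
supplied by the invariance of Floer theory. That general theory, recalled in
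\S\ref{ss:review}, is the only substantial result we quote. None of the lemmas
of \cite{Au23} is used.
\end{remark*}

\section{The mirror of the 4-fold}

In this section we prove Theorem \ref{thm:main}. Throughout,
$\{i,j\}=\{1,2\}$ and $\DD$ is the closed unit disc.

\subsection{The K\"ahler form and the fibration}
Let $x_1,x_2$ be the coordinates on $\C^2$, let $x_3$ be the coordinate on
$\CP^1$, and let $x_4$ be the fiber coordinate on $K_{\CP^1}$ in the frame
$d\log x_3$. To treat the two blowups together, put
\[
s_1=x_3^{-1},\qquad s_2=x_3,\qquad y_i=x_4/s_i.
\]
The functions $y_i$ are holomorphic on $K_{\CP^1}$, and $(s_i,y_i)$ identifies
$\{s_i\ne\infty\}$ with $\C^2$. The centers $H_\infty$ and $H_0$ are the loci
$\{x_i=1,\ s_i=0\}$ for $i=1$ and $i=2$ respectively. Thus $X$ is the total
space of a line bundle over the blowup $Y$ of $\C^2\times\CP^1$ along the same
equations. We omit pullbacks from the notation.

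Let $Z$ be the zero section of $X\to Y$, let $D_i=\{x_i=0\}$, and let $E_i$ be
the exceptional divisors. Write $\Sigma_i$ for the total transform of
$\{s_i=0\}$ and $S_i=\Sigma_i-E_i$ for its proper transform. Then
\begin{equation}\label{eq:divisors}
D=D_1+D_2+S_1+S_2+Z,\quad \div(x_4)=Z+\Sigma_1+\Sigma_2,\quad
\div(y_j)=Z+2\Sigma_i.
\end{equation}

Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$, so that $dd^c|x|^2$ gives
the disc of radius $r$ area $r^2$, and $\omega_{FS}=dd^c\log(1+|x_3|^2)$ has
total area $1$. Choose a cut-off function $\chi$ equal to $1$ near $0$ and to
$0$ on $[\frac12,\infty)$, and set
\[
\eta_i=dd^c\bigl(\chi(R_i)\log R_i\bigr),\qquad R_i=|x_i-1|^2+|s_i|^2.
\]
The form $\eta_i$ extends smoothly across $E_i$ and is supported in
$\{|s_i|<1\}$. By the Poincar\'e-Lelong formula it represents the class dual
to $-E_i$, relative to the complement of its support. Fix $a>0$ and define
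\begin{align*}
\omega_Y&=dd^c(|x_1|^2+|x_2|^2)+2a\,\omega_{FS}
+\epsilon_1\eta_1+\epsilon_2\eta_2,\\
\omega&=\omega_Y+dd^c(|y_1|^2+|y_2|^2).
\end{align*}
Near each center we are blowing up a point of a surface and multiplying by
$\C$. So we can take $\epsilon_1,\epsilon_2>0$ small enough that
$\omega_Y-a\,\omega_{FS}$ is K\"ahler on $Y$. Then $\omega$ is K\"ahler on $X$.
The constants in Theorem \ref{thm:main} will be
\[
q=T^a,\qquad q'=T^{a-\epsilon_2},\qquad q''=T^{a-\epsilon_1}.
\]

The torus $T^2=\R^2/\Z^2$ acts on $X$ by rotating $x_3$ and $x_4$. Let $\nu$
be the moment map for the rotation of $x_3$ on $Y$, normalized to equal
$a(|x_3|^2-1)/(|x_3|^2+1)$ outside the supports of the $\eta_i$. It equals
$-a$ on $S_2$ and $a$ on $S_1$, as these are connected and fixed. The moment
map on $X$ is
\begin{equation}\label{eq:moment}
\mu_3=\nu+|y_1|^2-|y_2|^2=\nu+\mu_4\,\frac{|x_3|^4-1}{|x_3|^4+1},\qquad
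\mu_4=|y_1|^2+|y_2|^2.
\end{equation}

\begin{defprop}\label{prop:fibration}
Let $B=\{(r_1,r_2,\xi_3,\xi_4)\mid r_1,r_2,\xi_4>0,\ |\xi_3|<a+\xi_4\}$, and let
$\pi=(|x_1|,|x_2|,\mu_3,\mu_4):X\setminus D\to B$. Away from
\[
B^{sing}=\{r_1=1,\ \xi_3=a-\epsilon_1+\xi_4\}\cup
\{r_2=1,\ \xi_3=-a+\epsilon_2-\xi_4\},
\]
the map $\pi$ is a fibration by Lagrangian tori. Each smooth fiber $F$ has
vanishing Maslov class in $X\setminus D$, and $\mu(\beta)=2\,\beta\cdot D$ for
all $\beta\in H_2(X,F)$. The fibers with $\xi_3=0$, which we call
{\em standard tori}, are the products
\[
\{|x_1|=r_1,\ |x_2|=r_2,\ |x_3|=1,\ |x_4|=r_4\},\qquad 2r_4^2=\xi_4.
\]
\end{defprop}

\proof
The fiber of $Y$ over $(x_1,x_2)\in\C^2$ is a chain of spheres joining $S_2$ to
$S_1$. It consists of the $x_3$-sphere, with an exceptional sphere of area
$\epsilon_i$ attached at $s_i=0$ when $x_i=1$. The function $\nu$ identifies
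the space of circle orbits in this chain with $[-a,a]$, and $|x_3|$ is a
non-decreasing function of $\nu$. The nodes, if present, are at
$\nu=-a+\epsilon_2$ and $\nu=a-\epsilon_1$.

Now fix $x_1,x_2$ and $\mu_4=\xi_4>0$. By \eqref{eq:moment}, $\mu_3$ increases
strictly with $\nu$, from $-a-\xi_4$ on $S_2$ to $a+\xi_4$ on $S_1$, and it
vanishes where $|x_3|=1$. Each intermediate value is therefore taken on exactly
one $T^2$-orbit. This identifies the standard tori. It also shows that $\pi$
maps $X\setminus D$ properly onto $B$, with connected fibers.

The orbit just found lies over a node only in the cases listed in $B^{sing}$.
Otherwise it is free, $(x_1,x_2)$ is a submersion along it, and
$(\mu_3,\mu_4)$ is a submersion on the K\"ahler level set of $(x_1,x_2)$. So
$\pi$ is a submersion over $B\setminus B^{sing}$.

The functions $|x_1|$ and $|x_2|$ are $T^2$-invariant, so they Poisson commute
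with $\mu_3$ and $\mu_4$. They also commute with each other: near any point one
of the $\eta_i$ vanishes, and there the $x_i$-plane splits off from
$(X,\omega)$ as a factor. By the Arnold-Liouville theorem the smooth fibers are
Lagrangian tori.

The volume form $d\log x_1\wedge\dots\wedge d\log x_4$ has divisor $-D$ on $X$,
and has constant phase on the standard tori. As $B\setminus B^{sing}$ is
connected, every smooth fiber has vanishing Maslov class in $X\setminus D$. The
formula for $\mu(\beta)$ follows by using this form to trivialize the canonical
bundle away from $D$.
\endproof

\subsection{Deforming the complex structure}
For $t\ge0$, put $t_1=-t$ and $t_2=t$, and consider the functions
\begin{equation}\label{eq:deform}
f=x_4+t\,\frac{1-|x_3|^2}{1+|x_3|^2},\qquad
w_i=\frac{f-t_i}{s_i}=y_i-\frac{2t_i\bar s_i}{1+|s_i|^2}.
\end{equation}
The difference $w_i-y_i$ is $t$ times a smooth function on $\CP^1$, and
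$|w_i-y_i|\le t$.

Let $J_t$ be the complex structure on $X$ for which $X\to Y$ is holomorphic and
$w_i$ is a holomorphic fiber coordinate over $\{s_i\ne\infty\}$. This is
consistent, because $w_j=s_i(s_iw_i+t_i-t_j)$. The same formula shows that
$w_1$, $w_2$ and $f=s_iw_i+t_i$ are $J_t$-holomorphic on all of $X$. The
structure $J_0$ is the original one. The divisors $D_i,E_i,S_i,\Sigma_i$ come
from $Y$, so they remain complex. We will use repeatedly that
\begin{equation}\label{eq:f}
f=t_i\ \text{ on }\Sigma_i,\qquad f=x_4\ \text{ on the standard tori.}
\end{equation}

\begin{lemma}\label{l:spheres}
For small $t>0$:

$(1)$ The form $\omega$ tames $J_t$, and the $J_t$-holomorphic stable discs
with boundary in a given compact set stay in a compact set.

$(2)$ Every non-constant $J_t$-holomorphic sphere covers a fiber
$\ell_i\subset E_i$ of the blowup map, for $i=1$ or $2$.
\end{lemma}

\proof
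(1) Take $\partial$ and $\dbar$ with respect to $J_t$, and let $v$ be a tangent
vector with image $v_Y$ in $TY$. Then
\[
\omega(v,J_tv)=|v_Y|^2_{\omega_Y}+\tfrac1\pi\textstyle\sum_i
\bigl(|\partial y_i(v)|^2-|\dbar y_i(v)|^2\bigr).
\]
Since $\dbar y_i=\dbar(y_i-w_i)$ and $\omega_Y\ge a\,\omega_{FS}$, we have
$|\dbar y_i(v)|\le Ct\,|v_Y|_{\omega_Y}$ for a constant $C$. So
$\omega(v,J_tv)>0$ for $v\ne0$ once $t$ is small. The second claim is the
maximum principle for the proper holomorphic map
$(x_1,x_2,w_1,w_2):X\to\C^4$.

(2) The functions $x_1,x_2,w_1,w_2,f$ are constant on a sphere. For at least
one $i$ we have $f\neq t_i$, and then $s_iw_i=f-t_i$ forces $x_3$ to be
constant. So the blowup map contracts the sphere.
\endproof

\subsection{Four non-negative intersection numbers}
Let $F$ be a smooth fiber with $r_i\ne1$; we allow $r_j=1$. Then $F$ is
disjoint from $E_i$ as well as from $D$. Hence it is disjoint from each of the
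four terms in
\begin{equation}\label{eq:split}
D=(D_i-E_i)+D_j+S_j+(Z+\Sigma_i).
\end{equation}
For $\beta\in H_2(X,F)$, let $m^{(i)}(\beta)\in\Z^4$ list the intersection
numbers of $\beta$ with these terms, in order. The four entries add up to
$\frac12\mu(\beta)$. By \eqref{eq:divisors}, $y_j$ has no zeros on $F$.

\begin{proposition}\label{prop:positive}
Suppose that $r_i\ne1$ and $0<t<\min_F|y_j|$. Then all four entries of
$m^{(i)}$ are non-negative on every $J_t$-holomorphic stable disc with boundary
on $F$.
\end{proposition}

\proof
It suffices to treat each component. For spheres, we have
$m^{(i)}(\ell_i)=(1,0,0,0)$ and $m^{(i)}(\ell_j)=(0,0,1,0)$. Let $u$ be a disc.
The second and third entries are non-negative because $D_j$ and $S_j$ are
$J_t$-complex hypersurfaces.

The function $x_i-1$ vanishes on $E_i$, so it has at least $u\cdot E_i$ zeros
on the disc. By the argument principle, it has none if $r_i<1$ and has
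$u\cdot D_i$ if $r_i>1$. Either way $u\cdot(D_i-E_i)\ge0$.

On $F$ we have $|w_j-y_j|<|y_j|$, so $w_j$ and $y_j$ have the same winding
number along $\partial u$. By \eqref{eq:divisors}, the holomorphic function
$w_j$ therefore has $u\cdot(Z+2\Sigma_i)$ zeros on the disc. Since
$w_j=s_i(f-t_j)$, at least $u\cdot\Sigma_i$ zeros are present. Hence
$u\cdot(Z+\Sigma_i)\ge0$.
\endproof

From now on ``holomorphic'' refers to $J_t$. Whenever we consider a compact
family of fibers with $r_i\neq1$, we take $t>0$ small enough for Lemma
\ref{l:spheres} and Proposition \ref{prop:positive} to apply to all of them.
The formulas we obtain do not depend on $t$.

\subsection{Recollections on wall-crossing}\label{ss:review}
The chart of the mirror over a chamber parametrizes the fibers $F$ over it,
equipped with rank one unitary local systems over $\K$. A class
$\beta\in H_2(X,F)$ defines the analytic function
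$z^\beta=T^{\omega(\beta)}\hol(\partial\beta)$. If all non-constant stable
discs bounded by $F$ have Maslov index at least $2$, the superpotential is
\[
W=\sum_{\mu(\beta)=2}N_\beta\,z^\beta,
\]
where $N_\beta$ is the degree of the evaluation map
$\overline{\mathcal M}_1(F,\beta)\to F$. Orientations come from the standard
spin structure, given by the translation-invariant framing of the torus. With
this choice, the disc $\DD\times\{(1,1,1)\}$ in $\C\times(\C^*)^3$, with
boundary on the unit torus, is regular and counts as $+1$ \cite{Cho,ChoOh}.

We use the following form of the invariance of Floer theory
\cite{FO3book,Fukaya}; see \cite[(4.11)]{Tu}, \cite[Appendix A]{AAK} and
\cite[\S 1.3]{Yuan}.

\begin{theorem}[Wall-crossing formula]\label{thm:wc}
Let $(F_\tau)_{\tau\in[0,1]}$ be a sufficiently short path of smooth fibers,
and identify the groups $H_2(X,F_\tau)$ along it. Suppose that no $F_\tau$
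bounds a stable disc of negative Maslov index, and that $F_0$ and $F_1$ bound
no non-constant stable disc of Maslov index $0$. Then the gluing map has the
form
\[
\varphi^*z^\beta=z^\beta\exp\Bigl(\sum_\alpha
\langle c_\alpha,\partial\beta\rangle\,z^\alpha\Bigr),\qquad
c_\alpha\in H^1(F_0;\R),
\]
where $\alpha$ ranges over non-empty sums of classes of non-constant stable
discs of Maslov index $0$ bounded by the $F_\tau$. The superpotentials at the
two ends satisfy $\varphi^*W_0=W_1$, class by class.
\end{theorem}

Here ``sufficiently short'' means that Fukaya's trick applies: the $F_\tau$ are
carried to one fixed fiber by diffeomorphisms which keep the complex structure
tame. This condition is uniform in small $t$. The series then converge over
that fiber, and such convergent Laurent series form an integral domain.

``Class by class'' means that the identity holds with the $z^\beta$ regarded as
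elements of the completed group ring of $H_2(X,F_0)$. It holds in this form
because the underlying $A_\infty$-relations hold separately in each relative
class. We will need two immediate consequences.
\begin{enumerate}
\item[(a)] Along a path with no non-constant stable discs of Maslov index
$\le0$, the gluing is trivial and the numbers $N_\beta$ are constant.
\item[(b)] If a homomorphism $m:H_2(X,F_0)\to\Z^4$ vanishes on all stable discs
of Maslov index $0$ along the path, then $\varphi^*$ matches the parts of $W_0$
and $W_1$ on which $m$ takes any given value.
\end{enumerate}

\subsection{The superpotential: a product of two local choices}
The hyperplanes $r_1=1$ and $r_2=1$ cut $B$ into four convex chambers. Fix one,
and set $\delta_i=1$ if $r_i>1$ on it and $\delta_i=0$ otherwise. Its fibers
miss $E_1\cup E_2$, so a class $\beta$ has intersection numbers
\[
d_i=\beta\cdot D_i,\qquad k_i=\beta\cdot E_i,\qquad n_i=\beta\cdot\Sigma_i,
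\qquad d=\beta\cdot\div(x_4).
\]
The winding numbers of $x_1,\dots,x_4$ along $\partial\beta$ are
$d_1,d_2,n_2-n_1,d$, and
\begin{equation}\label{eq:m}
m^{(i)}=(d_i-k_i,\ d_j,\ n_j-k_j,\ d-n_j),\qquad
\tfrac12\mu=d+(d_1-k_1)+(d_2-k_2).
\end{equation}
Proposition \ref{prop:positive} applies for both values of $i$. So every
holomorphic disc satisfies
\begin{equation}\label{eq:ineq}
0\le k_i\le n_i\le d,\qquad k_i\le d_i\qquad(i=1,2).
\end{equation}

Choose a standard torus in the chamber, with coordinate circles
$\gamma_1,\dots,\gamma_4$. Let $A_1,\dots,A_4$ be the corresponding action
coordinates on the chamber, normalized to equal $(r_1^2,r_2^2,0,\xi_4)$ at that
torus. Set $z_k=T^{A_k}\hol(\gamma_k)$.

\begin{lemma}\label{l:weights}
The functions $z_1,\dots,z_4$ identify the chart with a domain in $(\K^*)^4$,
and
\begin{equation}\label{eq:weight}
z^\beta=T^{a(n_1+n_2)-\epsilon_1k_1-\epsilon_2k_2}\,
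z_1^{d_1}z_2^{d_2}z_3^{n_2-n_1}z_4^{d}.
\end{equation}
\end{lemma}

\proof
For the first claim we check that the local diffeomorphism $(A_1,\dots,A_4)$ is
injective. The moment map gives $A_3=\xi_3$ and $A_4=\xi_4$. If $\xi_3\le0$,
the fiber lies in $\{|x_3|\le1\}$, where the $x_1$-plane splits off, so
$A_1=r_1^2$. It follows that $\partial A_2/\partial r_2\ne0$ there, and $A_2$
determines $r_2$. The case $\xi_3\ge0$ is symmetric.

The two sides of \eqref{eq:weight} have the same holonomy factor, and change by
the same flux as the fiber moves. So it suffices to compute $\omega(\beta)$ at
the standard torus, which we do term by term. The function $x_i$ covers the
disc of radius $r_i$ with degree $d_i$. The functions $y_1,y_2$ cover the disc
of radius $r_4$ with degrees adding up to $2d$. The function $x_3$ covers the
two hemispheres, each of area $a$, with degrees $n_1$ and $n_2$. Finally
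$\int_\beta\eta_i=-k_i$. The total is
$d_1r_1^2+d_2r_2^2+d\,\xi_4+a(n_1+n_2)-\epsilon_1k_1-\epsilon_2k_2$, as
required.
\endproof

\begin{corollary}\label{cor:chamber}
Every non-constant stable disc bounded by a fiber in a chamber has Maslov index
at least $2$. Those of Maslov index $2$ have only one component.
\end{corollary}

\proof
If a disc has $\mu\le0$, then \eqref{eq:m} and \eqref{eq:ineq} force all of
$d,d_i,k_i,n_i$ to vanish. By \eqref{eq:weight} it has zero area, so it is
constant. Non-constant spheres contribute at least $2$ to the Maslov index.
They lie in $E_1\cup E_2$, so they cannot be attached to a constant disc.
\endproof

\begin{proposition}\label{prop:W}
In each chamber, $W=z_1+z_2+z_4Q_1Q_2$.
\end{proposition}

\proof
By Corollary \ref{cor:chamber} and (a), we may work with a standard torus $F$.
Let $u:(\DD,\partial\DD)\to(X,F)$ be a disc of Maslov index $2$, and let $\zeta$
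be the coordinate on $\DD$. By \eqref{eq:f}, the holomorphic functions
$x_1,x_2,f$ and the meromorphic function $x_3$ have constant modulus on
$\partial\DD$. Up to constant factors they are therefore Blaschke products, or
in the case of $x_3$ a quotient of two. The degrees of $x_1,x_2,f$ are
$d_1,d_2,d$, and $x_3$ has $n_2$ zeros and $n_1$ poles. By \eqref{eq:m} and
\eqref{eq:ineq} there are two cases.

\smallskip
{\em Case 1: $d=0$.} Then $n_i=k_i=0$ and $d_1+d_2=1$. After reparametrizing,
$x_i=r_i\zeta$ for one $i$, and $x_j,x_3,f$ are arbitrary constants of the
prescribed moduli. These two families have weights $z_1$ and $z_2$.

\smallskip
{\em Case 2: $d=1$.} Then $d_i=k_i\le n_i\le1$ for both $i$. There is a unique
parametrization with $f=r_4\zeta$. By \eqref{eq:f}, $s_i$ can vanish only at
$p_i=t_i/r_4$; note that $|p_i|<1$ and $p_1\ne p_2$. If $k_i=0$ then $x_i$ is
constant. If $k_i=1$ then $x_i$ has degree one and $x_i(p_i)=1$, which requires
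$r_i>1$. Writing $h_p(\zeta)=(\zeta-p)/(1-\bar p\zeta)$, we conclude that
\begin{equation}\label{eq:discs}
f=r_4\zeta,\qquad
x_3=\lambda_3\,\frac{h_{p_2}(\zeta)^{n_2}}{h_{p_1}(\zeta)^{n_1}},\qquad
x_i=\begin{cases}
r_i\lambda_i&\text{if }k_i=0,\\
r_i\,h_{-1/r_i}\bigl(\lambda_ih_{p_i}(\zeta)\bigr)&\text{if }k_i=1,
\end{cases}
\end{equation}
for unique $\lambda_1,\lambda_2,\lambda_3\in S^1$.

Conversely, choose $(n_i,k_i)$ among $(0,0)$, $(1,0)$ and, if $r_i>1$, $(1,1)$,
independently for $i=1$ and $i=2$. In \eqref{eq:discs} the functions
$w_i=(f-t_i)/s_i$ have no poles, and neither does $(x_i-1)/s_i$ near $p_i$ when
$k_i=1$. So \eqref{eq:discs} defines a smooth family of holomorphic discs in
$X$ with these intersection numbers. By \eqref{eq:weight}, the choices for the
index $i$ multiply the weight $z_4$ by the respective terms of $Q_i$. The
weights in Case 2 thus add up to $z_4Q_1Q_2$.

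\smallskip
{\em Regularity and signs.} It remains to show that each family has
$N_\beta=1$. Each is parametrized by three angles
$\theta_1,\theta_2,\theta_3$. On $\partial\DD$, one of the four angular
coordinates of $F$ equals $\arg\zeta$. For fixed $\zeta$, each of the other
three depends only on its own $\theta_k$, by an orientation-preserving
diffeomorphism of the circle. So the evaluation map $T^3\times\partial\DD\to F$
is a diffeomorphism, and its Jacobian matrix is triangular with positive
diagonal.

The four holomorphic sections $\sqrt{-1}\,\zeta\,\partial_\zeta u$ and
$\partial_{\theta_k}u$ of $u^*TX$ therefore frame $TF$ along $\partial\DD$, and
this framing is homotopic to a translation-invariant one. Their exterior
product has exactly $\frac12\mu(u)=1$ zero, which is accounted for by the factor
$\zeta$. Hence $\partial_\zeta u$ and the $\partial_{\theta_k}u$ are linearly
independent on all of $\DD$. They define a holomorphic isomorphism
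\[
(T\DD,T\partial\DD)\oplus(\underline\C,\underline\R)^3\ \simeq\ (u^*TX,u^*TF).
\]
This identifies the linearized problem at $u$, including its reparametrizations,
evaluation map and spin structure, with that of the disc
$\DD\times\{(1,1,1)\}$ in \S\ref{ss:review}. So $u$ is regular and counts as
$+1$. (For the device of using variations of a disc as holomorphic sections,
compare \cite[\S 6.3]{Alston}.)
\endproof

\subsection{Wall-crossing: the four parts of the superpotential}

\begin{proposition}\label{prop:gluing}
At every smooth fiber over a wall, other than those with $r_1=r_2=1$, the
gluing map is given by \eqref{eq:gluing} and fixes the other three coordinates.
\end{proposition}

\proof
Take a short path of smooth fibers with $r_1\ne1$, going from $r_2<1$ to
$r_2>1$. The fibers along it may meet $E_2$. By Proposition
\ref{prop:positive}, they bound no stable discs of negative Maslov index, and
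$m^{(1)}$ vanishes on all stable discs of Maslov index $0$. Together with
Corollary \ref{cor:chamber} at the two ends, this lets us apply Theorem
\ref{thm:wc} and (b). Sorting the discs of Proposition \ref{prop:W} by
\eqref{eq:m} gives:
\[
\begin{array}{c|c|c}
m^{(1)}&\text{part of $W$ for }r_2<1&\text{part of $W$ for }r_2>1\\ \hline
(1,0,0,0)&z_1&z_1\\
(0,1,0,0)&z_2&z_2(1+q'z_3z_4Q_1)\\
(0,0,1,0)&qz_3z_4Q_1&qz_3z_4Q_1\\
(0,0,0,1)&z_4Q_1&z_4Q_1
\end{array}
\]
In each row, $\varphi^*$ takes the first expression to the second. The first
row gives $\varphi^*z_1=z_1$, and the ratio of the last two gives
$\varphi^*z_3=z_3$. Since $Q_1$ involves only $z_1$ and $z_3$, it is fixed too,
and the last row gives $\varphi^*z_4=z_4$. The second row is the formula for
$\varphi_{\pm0}$. Adding the rows shows that $\varphi^*$ matches the
superpotentials.

For the wall $r_1=1$ we use $m^{(2)}$ in the same way. This exchanges the
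indices $1$ and $2$, the constants $q'$ and $q''$, and $z_3$ with $z_3^{-1}$,
and gives $\varphi_{0\pm}$.
\endproof

Theorem \ref{thm:main} follows. Definition-Proposition \ref{prop:fibration}
provides the fibration, Lemma \ref{l:weights} and Corollary \ref{cor:chamber}
the four charts, Proposition \ref{prop:W} the superpotentials \eqref{eq:W}, and
Proposition \ref{prop:gluing} the transformations \eqref{eq:phi}.

\begin{remark}
The nodal discs of \cite{Au23} can be seen in \eqref{eq:discs}. When
$n_1=n_2=1$, the zero and the pole of $x_3$ collide as $t\to0$, and a sphere
bubbles off. The source of the inconsistency is also visible. On a standard
torus with $r_1=r_2=1$, take $x_1=x_2=1$, and take $f$ and $x_3$ as in
\eqref{eq:discs} with $n_1=n_2=1$. The lift of this disc to $X$ has $d=1$,
$d_1=d_2=0$ and $k_1=k_2=1$. Its Maslov index is $-2$ and its weight is
$q'q''z_4$.
\end{remark}

\end{document}
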